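\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{que}[lem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\DeclareMathOperator{\gal}{gal}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{$\Z^n$-corks of every rank in one 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the K3 surface contains a $\Z^n$-effectively embedded $\Z^n$-cork for every $n$, which answers a question of Tange. The same holds for each elliptic surface $E(m)$, and for every closed simply connected 4-manifold with $b^+>1$ and nonzero Seiberg--Witten invariant that contains a cusp neighborhood whose regular fiber has simply connected complement. The twists are knot-surgeries, and they realize each Alexander polynomial of degree at most $n$ exactly once. In elliptic surfaces the cork can be taken to be one of Gompf's contractible manifolds, with irreducible boundary. The same 4-manifolds contain effective $G$-corks for every extension $G$ of $\Z^r$ by a finite subgroup of $SO(4)$.
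\end{abstract}
\maketitle

\section{Introduction}

\subsection{Corks and constellations.}
Manifolds are smooth and oriented, and diffeomorphisms preserve orientation. Let $C$ be a compact contractible 4-manifold embedded in a 4-manifold $X$, and let $f$ be a diffeomorphism of $\partial C$. The {\it twist}
$$X(C,f)=(X-\Int C)\cup_f C$$
is homeomorphic to $X$ by \cite{F}. If a group $G$ acts on $\partial C$ and no nontrivial element extends to a diffeomorphism of $C$, then $C$ is a {\it $G$-cork}. The embedding is {\it $G$-effective} \cite{AKMR} if the manifolds $X(C,g)$, $g\in G$, are pairwise nondiffeomorphic. This forces $C$ to be a $G$-cork. In the language of \cite{T1}, these twists then form a {\it $G$-constellation} in the set $\gal(X)$ of smooth structures on $X$.

\subsection{Infinite order corks.}
For a knot $\kappa\subset S^3$ with exterior $P$, let $C(\kappa,q)$ be the contractible manifold obtained from $P\times I$ by attaching a $q$-framed 2-handle along a meridian.

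\begin{fact}[Gompf \cite{G}]
For the figure-eight knot $4_1$, the manifold $C(4_1,-1)$ is a $\Z$-cork with a $\Z$-effective embedding in the elliptic surface $E(m)$.
\end{fact}

\begin{fact}[Tange {\cite[Theorem 1]{T1}}]\label{tange}
The boundary sum of $n$ copies of $C(4_1,-1)$ is a $\Z^n$-cork with a $\Z^n$-effective embedding in a manifold homeomorphic to $E(n)$.
\end{fact}

\begin{fact}[Masuda \cite{Mas}]\label{masuda}
If $1\to\Z^r\to G\to H\to1$ is exact and $H\subset SO(4)$ is finite, then there is a $G$-cork with a $G$-effective embedding in some closed 4-manifold.
\end{fact}

Further results on Gompf's manifolds can be found in \cite{DMZ}, \cite{Te} and \cite{AAPY}. In Facts~\ref{tange} and \ref{masuda} every summand occupies vanishing cycles of its own, so the ambient manifold grows with the rank of the group. Tange asked whether this growth can be avoided.

\begin{que}[{\cite[Question 1.4]{T1}}]\label{Q}
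Can $\gal(X)$, for a single 4-manifold $X$, contain $\Z^n$-constellations for all $n$?
\end{que}

\subsection{Results.}
The answer is yes, and the corks can be found in $X$ itself.

\begin{defn}
Let $N$ be obtained from $T^2\times D^2$ by attaching two 2-handles $h_+,h_-$, with arbitrary framings, along linear circles that lie in distinct fibers of $T^2\times\partial D^2$ and form a basis of $H_1(T^2)$. If $N\subset X$, we call the torus $T=T^2\times\{0\}$ {\it doubly compressible} in $X$.
\end{defn}

When both framings are $-1$, the manifold $N$ is the cusp neighborhood.

\begin{main}\label{A}
Let $X$ be one of the following.
\begin{enumerate}
\item[(a)] A closed simply connected 4-manifold with $b^+>1$ and $SW_X\neq0$ that contains a doubly compressible torus $T$ with $\pi_1(X-T)=1$.
\item[(b)] $\CP\#l\,\CPb$ with $l\ge9$.
\end{enumerate}
Then for every $n\geq1$ there is a $\Z^n$-cork with a $\Z^n$-effective embedding in $X$.
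\end{main}

This includes the K3 surface, all $E(m)$ with $m\geq1$, and their blow-ups. Case (a) contains every manifold with $SW_X\ne0$ that satisfies the hypotheses of the original knot-surgery theorem \cite[Theorem 1.1]{FS}. Theorem~\ref{A} comes from the following local statement, in which $X_K$ denotes knot-surgery on $T$.

\begin{main}\label{B}
For every $N$ as above and every $n\geq1$ there are a compact contractible manifold $C_n\subset\Int N$, commuting diffeomorphisms $f_1,\dots,f_n$ of $\partial C_n$, and knots $K(k)$ indexed by $k=(k_1,\dots,k_n)\in\Z^n$, such that
$$X(C_n,f_1^{k_1}\cdots f_n^{k_n})\cong X_{K(k)}$$
for every 4-manifold $X\supset N$, and
\begin{equation}\label{alex}
\Delta_{K(k)}(t)=1+\sum_{j=1}^n k_j\,(t^j-2+t^{-j}).
\end{equation}
\end{main}

The right side of \eqref{alex} lists every symmetrized Alexander polynomial of degree at most $n$ exactly once. Tange \cite{T2} and Yasui \cite{Y} showed that one embedded cork cannot produce knot-surgeries of unbounded degree. At the level of Alexander polynomials, theirs is therefore the only obstruction.

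\begin{cor}\label{sharp}
Let $X=E(m)$ with $m\ge2$, and let $\mathcal D$ be a set of Alexander polynomials. The following are equivalent.
\begin{enumerate}
\item The degrees of the members of $\mathcal D$ are bounded.
\item There is a compact contractible $C\subset X$ such that each member of $\mathcal D$ is the polynomial of a knot $K$ for which $X_K$ is a twist of $X$ along $C$.
\end{enumerate}
\end{cor}

The compressing disks can be dispensed with after a number of blow-ups that does not depend on the rank.

\begin{cor}\label{blow}
Let $X$ be closed and simply connected with $b^+>1$ and $SW_X\ne0$. Suppose that $X$ contains a square zero torus with simply connected complement. Then there is $l\geq0$ such that $X\#l\,\CPb$ contains $\Z^n$-effectively embedded $\Z^n$-corks for all $n$.
\end{cor}

\subsection{Explicit corks and nonabelian groups.}
With one more vanishing cycle the cork can be named. Let $V$ be the neighborhood of a singular fiber of type III. It is $T^2\times D^2$ with three $(-1)$-framed 2-handles attached in distinct fibers along $a,a,b$, where $a,b$ is a basis of $H_1(T^2)$. Every $E(m)$ contains $V$.

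\begin{main}\label{C}
Theorem~\ref{B} holds with $V$ in place of $N$ and with $C_n=C(\#^n4_1,-1)$. In particular, this manifold is a $\Z^n$-cork, and it can serve as the cork of Theorem~\ref{A} in every $E(m)\#l\,\CPb$.
\end{main}

Unlike the boundary sums of Fact~\ref{tange}, these corks have irreducible boundary \cite[\S1]{G}. Since $\#^n4_1$ is fibered, they are also Stein by \cite[Proposition 3.1]{AAPY}.

Finally, all the groups of Fact~\ref{masuda} occur in one manifold.

\begin{main}\label{D}
Let $X$ be as in Theorem~\ref{A}. For every exact sequence $1\to\Z^r\to G\to H\to1$ with $H\subset SO(4)$ finite, there is a $G$-cork with a $G$-effective embedding in $X$.
\end{main}

Our starting point is Gompf's construction \cite[\S2]{G}. He takes a punctured torus $\Sigma$ in a solid torus and compresses $S^1\times\Sigma$ along two vanishing cycles to obtain a knot exterior. We take $n$ parallel copies of $\Sigma$ and join them by bands that wind around the solid torus. Since the copies are parallel, the same two disks compress all of them. Since the bands wind, the resulting $n$ twists act independently on the Alexander polynomial.

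The embedded compressing disks are essential to this argument, and we do not settle the following.

\begin{que}
Can one take $l=0$ in Corollary~\ref{blow}? Does the conclusion of Theorem~\ref{A} hold for $\CP\#l\,\CPb$ with $l\le8$?
\end{que}

\section{The cork $C_n$.}

\subsection{Knot-surgery.}
Let $T\subset X$ be a square zero torus and $K\subset S^3$ a knot. A knot-surgery is a manifold
$$X_K=[X-\nu(T)]\cup[S^1\times(S^3-\nu(K))]$$
in which the preferred longitude of $K$ is glued to the meridian of $T$. We normalize $\Delta_K$ to be symmetric with $\Delta_K(1)=1$, and regard $SW_X$ as an element of $\Z[H_2(X)]$.

\begin{fact}[\cite{FS}; see \cite{FS2} for this form]\label{ks}
If $X$ is closed, $b^+>1$ and $\pi_1(X)=\pi_1(X-T)=1$, then $SW_{X_K}=SW_X\cdot\Delta_K(t)$, where $t=\exp(2[T])$.
\end{fact}

The next lemma is due to Sunukjian \cite{Su}. We recall the argument because we need it at the level of invariants.

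\begin{lem}\label{su}
In the situation of Fact~\ref{ks}, suppose $SW_X\neq0$. If an automorphism of $H_2(X)$ carries $SW_X\cdot\Delta_K(t)$ to $\pm SW_X\cdot\Delta_{K'}(t)$, then $\Delta_K=\Delta_{K'}$.
\end{lem}

\begin{proof}
The class $[T]$ is primitive because $H_1(X-T)=0$. Put $s=\exp[T]$. Call two primes of the factorial ring $\Z[H_2(X)]$ equivalent if an automorphism of $H_2(X)$ carries one to an associate of the other. The number of prime factors in a given equivalence class is additive under products and invariant under automorphisms. Hence it is the same for $\Delta_K(s^2)$ and $\Delta_{K'}(s^2)$.

The prime factors of these two elements are polynomials in $s$. Two such primes $p(s),p'(s)$ are equivalent only if $p'(s)$ is an associate of $p(s^{\pm1})$. By symmetry, $p(s)$ and $p(s^{-1})$ have the same multiplicity in $\Delta_K(s^2)$, and likewise in $\Delta_{K'}(s^2)$. So the two factorizations agree.
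\end{proof}

\subsection{A surface in the solid torus.}\label{surface}
Put $S^1=\R/\Z$ and
$$R=S^1\times[-2,4]\times[-2,2],$$
with coordinates $(u,y,z)$. We call the $z$-direction vertical. Corners will be rounded without comment. Choose a smooth function $\rho:S^1\to[0,1]$ equal to $0$ near $u=0$ and to $1$ near $u=1/2$. Define
$$\gamma_+=\{(u,0,0)\},\qquad \gamma_-=\{(u,\sin2\pi u,-\rho(u))\},\qquad \alpha=\{(0,y,0)\mid 0\le y\le3\},$$
and $\Gamma=\gamma_+\cup\gamma_-\cup\alpha$. The three curves meet only at the origin. The vertical projection of $\Gamma$ has one crossing, at $u=1/2$, where $\gamma_+$ passes over $\gamma_-$.

Thicken $\Gamma$ to a narrow ribbon $\Sigma$, lying in $\{z=0\}$ along $\gamma_+\cup\alpha$ and in $\{z=-\rho(u)\}$ along $\gamma_-$. The circles $\gamma_\pm$ cross transversely in $\Sigma$ at the origin, so $\Sigma$ is a punctured torus.

Fix $n$ and take $\varepsilon>0$ with $n\varepsilon$ small. For $1\le i\le n$ let $\Sigma_i,\Gamma_i,\gamma_{\pm,i},\alpha_i$ be the translates by $(0,0,i\varepsilon)$. For $i<n$ join the free end of $\alpha_i$ to that of $\alpha_{i+1}$ by the helical arc
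$$\eta_i=\{(u,3,(i+u)\varepsilon)\mid 0\le u\le1\}.$$
Thickening these arcs in the $y$-direction joins $\Sigma_1,\dots,\Sigma_n$ into an embedded surface $F$ of genus $n$ with one boundary component. It is transverse to the vertical direction, which orients it.

Choose regular neighborhoods $F_j\subset\Int F$ of the graphs
$$\Gamma_1\cup\eta_1\cup\Gamma_2\cup\dots\cup\eta_{j-1}\cup\Gamma_j\qquad(1\le j\le n)$$
with $F_j\subset\Int F_{j+1}$, and put $L_j=\partial F_j$. The curves $L_1,\dots,L_n$ are disjoint from each other and from all the $\Gamma_i$.

Let $A_+$ be the vertical annulus rising from $\gamma_{+,1}$ to the top face $z=2$. Let $A_-$ be the vertical annulus descending from $\gamma_{-,n}$ to the bottom face $z=-2$. Since $\gamma_+$ is the upper strand at the only crossing,
\begin{equation}\label{int}
A_\pm\cap F=\gamma_{\pm,1}\cup\dots\cup\gamma_{\pm,n},\qquad A_+\cap A_-\subset\{u=0\}.
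\end{equation}

\subsection{The knots $K(k)$.}
Regard $R$ as the exterior of an unknot $K_0\subset S^3$ whose meridians are the $u$-circles on $\partial R$. For $k\in\Z^n$, slit $R$ along a thin annular neighborhood of each $L_j$ in $F$, and reglue by the $k_j$-th power of the Dehn twist. Call the result $R(k)$. It is obtained by Dehn surgery on each $L_j$ with coefficient $\sigma/k_j$ relative to the framing given by $F$. The sign $\sigma=\pm1$ is determined by the handedness of the twists.

\begin{lem}\label{knots}
The manifold $R(k)$ is the exterior of a knot $K(k)\subset S^3$ with the same meridian and preferred longitude as $K_0$. For one choice of handedness, \eqref{alex} holds for all $k$.
\end{lem}

\begin{proof}
Cap $A_+$ with a meridian disk of $K_0$. By \eqref{int} the resulting disk in $S^3$ meets $F$ in the nested circles $\gamma_{+,i}$. Compressing $F$ along them, innermost first, gives an embedded disk that contains a neighborhood in $F$ of every $L_j$. Thus $L_1\cup\dots\cup L_n$ is an unlink and $F$ gives its zero framing. The surgery returns $S^3$, and we let $K(k)$ be the image of $K_0$. Since $L_j$ bounds in $R$, we have $\lk(L_j,K_0)=0$, so the longitude is unchanged.

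We compute the polynomial by Levine's surgery method \cite{L}. Let $\tilde R\subset\R^3$ be the universal cover of $R$, with deck transformation $t:u\mapsto u+1$, and let $\tilde F$ be the preimage of $F$. For $x,x'\in H_1(\tilde F)$ put
$$\lambda(x,x')=\sum_{p\in\Z}\lk(x^+,t^px')\,t^p,$$
where $x^+$ is a small upward push-off. This pairing is linear over $\Z[t^{\pm1}]$ in $x$ and conjugate linear in $x'$.

Let $\delta_i\subset\tilde F$ be the loop that follows the lift of $\gamma_{+,i}$ from $u=0$ to $u=1$ and returns along the lift of $\gamma_{-,i}$. After rounding its two corners inside $\tilde F$, it lies in the slab $0<u<1$. Hence $\lk(\delta_i^+,t^p\delta_{i'})=0$ for $p\neq0$. The loops $\delta_i$ are small vertical translates of one curve, whose projection has a single crossing. Hence $\lk(\delta_i^+,\delta_{i'})$ is the writhe $w=\pm1$ of this projection. Therefore
\begin{equation}\label{pair}
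\lambda(\delta_i,\delta_{i'})=w\qquad\text{for all }i,i'.
\end{equation}

The boundary of a regular neighborhood of $\gamma_{+,i}\cup\gamma_{-,i}$ in $F$ is the commutator of these two loops. Both wind once around $R$, so a lift of the commutator represents $(1-t)\delta_i$. Removing these neighborhoods from $F_j$ leaves a planar surface, which lifts to $\tilde F$ because its boundary curves do. Each $\eta_i$ winds once around $R$. It follows that a suitably oriented lift of $L_j$ represents
$$[\tilde L_j]=(1-t)(\delta_1+t\delta_2+\dots+t^{j-1}\delta_j).$$
By \eqref{pair},
$$\Lambda_{ij}:=\lambda(\tilde L_i,\tilde L_j)=w\,(1-t^i)(1-t^{-j}).$$

The first homology of the complement in $\tilde R$ of all lifts of the $L_j$ is the free $\Z[t^{\pm1}]$-module on the meridians $\mu_j$ of the $\tilde L_j$. Surgery imposes the relations $\mu_i+\sigma k_i\sum_j\Lambda_{ij}\mu_j=0$. Since $\Lambda$ has rank one,
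$$\Delta_{K(k)}\doteq\det\bigl(I+\sigma\,{\rm diag}(k)\,\Lambda\bigr)=1+\sigma w\sum_{j=1}^nk_j(1-t^j)(1-t^{-j}).$$
Taking $\sigma=-w$ gives \eqref{alex}.
\end{proof}

\subsection{A knot exterior in $N$.}\label{exterior}
Identify $T^2\times D^2$ with $S^1\times R$, with coordinates $(\theta,u,y,z)$. Write $a$ for a $u$-circle and $b$ for a $\theta$-circle. For $d\in\{0,1\}$ define annuli
$$\hat A_+=\{0\}\times A_+,\qquad \hat A_-=\{(\tfrac12+du,\,u,y,z)\mid (u,y,z)\in A_-\}.$$
They are disjoint by \eqref{int}. Their outer boundary circles lie in the top and bottom faces. There they are isotopic to linear circles in fibers, in the classes $a$ and $a+db$.

Every basis of $H_1(T^2)$ can be written as $a,\ a+b$. So for $d=1$ we may assume that the handles $h_\pm$ of $N$ are attached along these two circles. The case $d=0$ will be used in Section~\ref{gompf}, with $h_\pm$ the two handles of $V$ attached along $a$. The rest of this subsection applies to both cases.

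Let $D_\pm$ be the union of $\hat A_\pm$ and the core of $h_\pm$, and put $Q=S^1\times F$. The disks $D_\pm$ are disjoint. Each meets $Q$ transversely in $n$ nested circles $c_{\pm,i}$, and $c_{\pm,i}$ projects diffeomorphically to $\gamma_{\pm,i}$. Let $D_{\pm,i}\subset D_\pm$ be the disk bounded by $c_{\pm,i}$.

Take disjoint thin tubular neighborhoods $D_\pm\times D^2$ that meet $Q$ in $\bigcup_i c_{\pm,i}\times D^2$. Choose distinct radii $r_{\pm,i}$, giving larger radii to smaller disks $D_{\pm,i}$. Replace
$$c_{\pm,i}\times D^2(r_{\pm,i})\subset Q\qquad\text{by the tube}\qquad D_{\pm,i}\times\partial D^2(r_{\pm,i}).$$
Each tube passes through the holes made for the smaller disks. The result is therefore an embedded orientable 3-manifold $P$. It agrees with $Q$ near the tori $T_j=S^1\times L_j$.

\begin{lem}\label{P}
The manifold $P$ is diffeomorphic to the exterior of a knot $\kappa\subset S^3$ with meridian $b$.
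\end{lem}

\begin{proof}
By construction $P$ is obtained from $Q$ by integral surgery on the $2n$ circles $c_{\pm,i}$. View $Q$ as $\partial D^2\times F\subset\partial(D^2\times F)$. Its complement there is the solid torus $D^2\times\partial F$, whose meridian is $b$.

The surface $F$ can be cut into a disk by $2n$ arcs, each crossing one of the curves $\gamma_{\pm,i}$ once and missing the others. This presents $D^2\times F$ as a 4-ball with $2n$ 1-handles. With any framings, 2-handles attached along the $c_{\pm,i}$ cancel these 1-handles. Hence the surgery turns $\partial(D^2\times F)$ into $S^3$.
\end{proof}

Let $U=P\times[-1,0]$ be a thin collar of $P=P\times\{0\}$ on the side that lies below $Q$. It remains to kill $b$ in the complement of $U$.

\subsection{Killing the meridian.}
In this subsection $d=1$. Put $R'=R\cap\{y\le2\}$ and $N'=(S^1\times R')\cup h_+\cup h_-$. The helical arcs lie outside $R'$. So $P\cap N'$ consists of $n$ parallel sheets, one for each $\Sigma_i$. The set $U\cap N'$ and the regions between consecutive sheets together form a product $P'\times I$, whose top $P'$ is the sheet coming from $\Sigma_n$. Let $W$ be the closure of $N'-(P'\times I)$.

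\begin{lem}\label{sc}
The manifold $W$ is simply connected.
\end{lem}

\begin{proof}
Since $W\simeq N'-P'$, only one sheet is involved. Shift the $z$-coordinate so that this sheet comes from $\Sigma$. In this proof $A_\pm,\hat A_\pm,D_\pm$ denote the parts that start on this sheet, and $c_\pm=\partial D_\pm$. Put
$$\Omega=(S^1\times R')-\bigl((S^1\times\Gamma)\cup\hat A_+\cup\hat A_-\bigr).$$
Up to homotopy, $\Omega$ is the complement in $S^1\times R'$ of a regular neighborhood of $(S^1\times\Sigma)\cup\hat A_+\cup\hat A_-$. We recover $N'-P'$ from this complement by adding the following pieces.
\begin{enumerate}
\item[(i)] The part of $h_\pm$ outside its tube. It kills a parallel of the attaching circle of $h_\pm$.
\item[(ii)] The inside of the tube around $D_\pm$. It is a 2-handle attached along $c'_\pm$, where $c'_+$ is $c_+$ pushed slightly down and $c'_-$ is $c_-$ pushed slightly up.
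\end{enumerate}
None of them adds a generator, so $\pi_1(W)$ is a quotient of $\pi_1(\Omega)$.

To find generators, put
$$Z_0=\Omega\cap\{u=0\},\qquad \Omega'=\Omega-Z_0,\qquad Z_\pm=\Omega'\cap(S^1\times A_\pm).$$
The hypersurface $Z_0$ is connected, being the complement of two arcs in the product of $S^1$ with a slit rectangle. The hypersurfaces $Z_\pm$ are disjoint, connected and closed in $\Omega'$. For $0<u<1$ the $u$-slice of $R'-(A_+\cup A_-)$ is a rectangle with two disjoint slits running in from its boundary. So $\Omega'-(Z_+\cup Z_-)$ is the product of $S^1$ with a contractible set. By van Kampen's theorem, $\pi_1(\Omega)$ is generated by the commuting loops $a,b$ in the face $y=-2$, together with loops $g_\pm\subset\Omega'$ that cross $Z_\pm$ once and miss $Z_\mp$.

Push $c'_\pm$ slightly in the negative $y$-direction. Then $c'_+$ misses $Z_+$. Its vertical projection meets that of $\gamma_-$ twice. Near $u=0$ it passes below $\gamma_-$ and crosses $Z_-$. Near $u=1/2$ it passes above $\gamma_-$ and does not cross $Z_-$. It crosses $Z_0$ once, in the region $\{u=0,\ y<0\}$. This region is the product of $S^1$ with a contractible set, it misses $S^1\times A_\pm$, and it is where $a$ crosses $Z_0$. Consequently $c'_+$ is conjugate to $x\,g_-^{\pm1}x'$ for some $x,x'\in\langle a,b\rangle$. In the same way, $c'_-$ misses $Z_-$, crosses $Z_+$ only near $u=0$, and is conjugate to a word of this form in $g_+$.

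The relations (ii) thus eliminate $g_\pm$, and $\pi_1(W)$ is abelian, generated by $a$ and $b$.

The product of $S^1$ with a small meridian of $\gamma_\pm$ at $u=1/4$ is a torus that meets $\hat A_\pm$ once and otherwise lies in $\Omega$. So the meridians of $\hat A_\pm$ are null-homologous in $\Omega$. Whatever the framings, the parallels in (i) are therefore homologous in $\Omega$ to $a$ and $a+b$. Hence $\pi_1(W)=1$.
\end{proof}

The next lemma is the standard handle trick from the proofs of the cork theorem \cite{CFHS}, \cite{Mat}.

\begin{lem}\label{handle}
Let $W$ be a compact simply connected 4-manifold and $O\subset\partial W$ a solid torus with core $b$. There is a compact contractible 4-manifold $B\subset W$ with $B\cap\partial W=O$. It is obtained from a collar of $O$ by attaching 1-handles $x_1,\dots,x_r$ and then 2-handles along circles homotopic to $b,x_1,\dots,x_r$.
\end{lem}

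\begin{proof}
Take a handle decomposition of $W$ relative to $O$ without 0-handles. The collar and the 1-handles have free fundamental group on $b,x_1,\dots,x_r$, and so does their upper boundary. The attaching circles of the 2-handles normally generate this group. Introduce $r+1$ cancelling pairs of 2- and 3-handles. Slide the new 2-handles over the old ones until they represent $b,x_1,\dots,x_r$. Let $B$ be the union of the collar, the 1-handles and the new 2-handles.
\end{proof}

\subsection{Proof of Theorem~\ref{B}.}\label{pfB}
Let $O\subset P'$ be a thin neighborhood of the circle $S^1\times\{(0,1,n\varepsilon)\}$. This circle lies over a point of $\alpha_n$, so $O$ misses the tori $T_j$. Apply Lemmas~\ref{sc} and \ref{handle}, and set
$$C_n=U\cup_O B\subset\Int N.$$
By Lemma~\ref{P}, the loop $b$ normally generates $\pi_1(U)$ and $O\hookrightarrow U$ is a homology equivalence. So $C_n$ is simply connected and acyclic, hence contractible.

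Near $T_j$ the boundary $\partial C_n$ coincides with $Q=S^1\times F$. Define $f_j$ there as the product of ${\rm id}_{S^1}$ with the Dehn twist along $L_j$, with the handedness of Lemma~\ref{knots}. Extend it by the identity. The $f_j$ have disjoint supports, so $k\mapsto f^k:=f_1^{k_1}\cdots f_n^{k_n}$ is an action of $\Z^n$.

Regluing $C_n$ by $f^k$ amounts to slitting $X$ along these supports and regluing. This replaces $S^1\times R$ by $S^1\times R(k)$ and changes nothing else. By Lemma~\ref{knots} the result is $X_{K(k)}$, and \eqref{alex} holds.\qed

\subsection{Proof of Theorem~\ref{A}.}\label{pfA}
Case (a) follows from Theorem~\ref{B}, Fact~\ref{ks} and Lemma~\ref{su}, because the polynomials \eqref{alex} are distinct.

In case (b) write $X=E(1)\#p\,\CPb$, with fiber $T$ in a cusp neighborhood and exceptional classes $e_1,\dots,e_p$. We show that the subgroup $(2\Z)^n\cong\Z^n$ gives pairwise nondiffeomorphic twists.

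A closed simply connected 4-manifold with $b^+=1$ has two invariants $SW^\pm(\beta)$ for each characteristic class $\beta$ of formal dimension $0$. They differ by $\pm1$ by the wall-crossing formula. The function
$$M(\beta)=|SW^+(\beta)+SW^-(\beta)|$$
depends on no choice of chamber or homology orientation, so diffeomorphisms preserve it. We compute it on $X_{K(k)}$.

If $\beta\cdot[T]\ne0$, then one of $SW^\pm(\beta)$ vanishes, as one sees by stretching the neck along the flat 3-torus $\partial\nu(T)$ as in \cite{KM}. In this case $M(\beta)=1$.

The orthogonal complement of $[T]$ is $\Z[T]\oplus(-E_8)\oplus\langle e_1,\dots,e_p\rangle$. The characteristic classes of formal dimension $0$ in it, that is, those of square $-p$, are
$$\beta=\pm(2j-1)[T]\pm e_1\pm\dots\pm e_p\qquad(j\ge1).$$
By \cite[\S5]{FS}, the two invariants of $E(1)_K$ on classes orthogonal to $[T]$ have the generating series
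$$\Delta_K(t)\sum_{i\ge0}t^{i+1/2}\qquad\text{and}\qquad-\Delta_K(t)\sum_{i\ge0}t^{-i-1/2},$$
up to a common sign, where $t=\exp(2[T])$. Together with \eqref{alex} and the blow-up formula this gives
$$M(\beta)=|1-2s_j|,\qquad s_j=\sum_{j\le i\le n}k_i.$$

Now let $k\in(2\Z)^n$. Then $s_j$ is even, so $|1-2s_j|$ determines $s_j$, and it exceeds $1$ exactly when $s_j\ne0$. Thus the finite set $\mathcal B=\{\beta\mid M(\beta)>1\}$ is empty exactly when $k=0$. Otherwise its rational span is that of $[T],e_1,\dots,e_p$, and the radical of the intersection form on this span determines $\pm[T]$. On each coset of $2\Z[T]$ that meets $\mathcal B$, the function $M-1$ is the same nonzero, finitely supported, symmetric sequence. Reading outward from its center of symmetry recovers all the $s_j$, and hence $k$.\qed

\section{Gompf's manifolds and finite extensions.}

\subsection{Proof of Theorem~\ref{C}.}\label{gompf}
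Carry out Section~\ref{exterior} in $V$ with $d=0$. We may assume that the third handle of $V$ is attached along $S^1\times\{(0,1,2)\}$. Extend its core by the annulus
$$S^1\times\{(0,1,z)\mid n\varepsilon\le z\le2\}.$$
The resulting disk misses $D_\pm$ and meets $U$ only in its boundary, which is a meridian of $\kappa$. Its neighborhood is a $(-1)$-framed 2-handle attached to $U$. Their union is $C(\kappa,-1)$. Its boundary agrees with $Q$ near the tori $T_j$, so the twists $f_j$ are defined and act as in Section~\ref{pfB}.

To identify $\kappa$, cut $F$ into $n$ punctured tori and a planar surface $F_0$. Then $P$ is the union of $S^1\times F_0$ and $n$ copies of $S^1\times\Sigma$ surgered along $c_+$ and $c_-$. Both handles $h_\pm$ have framing $-1$, but they reach $Q$ from opposite sides. The two surgery coefficients are therefore $-1$ and $+1$ relative to the product framing.

We now follow the proof of \cite[Theorem 1.5]{G}. The manifold $S^1\times\Sigma$ is obtained from the Borromean rings by drilling out one component and doing $0$-surgery on the other two. The circles $c_\pm$ are meridians of the latter two, and $b$ is a meridian of the first. Blowing down gives the exterior of the figure-eight knot, with meridian $b$. Gluing $n$ of these to $S^1\times F_0$ with the meridians matched to the circle factor gives the exterior of the connected sum. Thus $\kappa=\#^n4_1$. The last assertion follows from Section~\ref{pfA}.\qed

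\subsection{Proofs of Corollaries~\ref{sharp} and \ref{blow}.}
In Corollary~\ref{sharp}, Theorem~\ref{B} shows that (1) implies (2). The converse is the known obstruction \cite{T2}, \cite{Y}, and we recall a proof. Choose surfaces of positive genus and positive square in $X-C$ whose classes form a rational basis of $H_2(X-C)$. They persist in every twist, and $H_2(X-C)\to H_2(X(C,f))$ is an isomorphism. By the adjunction inequality, the basic classes of all the twists lie in one finite subset of $H_2(X-C)$. But $E(m)_K$ has the basic class $(m-2+2\deg\Delta_K)[T]$, with $[T]$ primitive. So the degrees are bounded.

For Corollary~\ref{blow}, choose two circles in distinct fibers of $\partial\nu(T)$ that form a basis of $H_1(T)$. They bound generically immersed disks in the exterior of $T$. Blow up all double points of the union of these disks. At each double point the two sheets can be taken to be complex lines, after reversing the local orientation of one sheet if necessary. So the proper transforms are disjoint embedded disks, and $T$ is doubly compressible in $X\#l\,\CPb$. The complement of $T$ is still simply connected and the Seiberg--Witten invariant is still nonzero. Theorem~\ref{A}(a) applies.\qed

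\subsection{Proof of Theorem~\ref{D}.}
We adapt the method of \cite{AKMR} and \cite{Mas}. Here only one summand of the cork needs to be embedded essentially, and the others are placed in 4-spheres.

\begin{lem}\label{double}
The double of the manifold $C_n$ of Section~\ref{pfB} is $S^4$.
\end{lem}

\begin{proof}
The manifold $C_n\times I$ is obtained from $U\times I$ by attaching the thickened handles of Lemma~\ref{handle}. Homotopic links in a 4-manifold are isotopic, so $r$ of the 2-handles cancel the 1-handles, and the remaining one is attached along $b$. Hence $C_n\times I\cong C(\kappa,q)\times I$ for some $q$. The double of $C(\kappa,q)$ is $S^4$ by \cite[Remarks 2.1(d)]{G}.
\end{proof}

Let $\pi:G\to H$ be the projection, with kernel $\Z^r$. Let $C=C_{r+1}\subset X$ and $Y=\partial C$. Write $v\mapsto\phi^v$ for the action of $\Z^{r+1}=\Z^r\times\Z$ used in Section~\ref{pfA}. Thus $\phi^v=f^v$ in case (a) and $\phi^v=f^{2v}$ in case (b). We showed that the manifolds $X(C,\phi^v)$ are distinguished by their Seiberg--Witten invariants. All the $\phi^v$ fix a common ball in $Y$ pointwise.

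Using this ball and a free orbit of $H$ in $S^3$, form the equivariant connected sum $\hat Y$ of $S^3$ with copies $\{h\}\times Y$, $h\in H$. Choose $s_h\in\pi^{-1}(h)$ with $s_1=1$, and put
$$c(g,h)=s_{\pi(g)h}^{-1}\,g\,s_h\in\Z^r.$$
Let $g\in G$ act by $\pi(g)$ on the punctured $S^3$, and on the punctured copies of $Y$ by
$$g\cdot(h,x)=\bigl(\pi(g)h,\ \phi^{(c(g,h),0)}(x)\bigr).$$
This is an action on $\hat Y$ because $c(gg',h)=c(g,\pi(g')h)+c(g',h)$.

Choose an injective map of sets $\iota:H\to\Z$ with $\iota(1)=0$. Let $C^h$ be $C$ with its boundary identified with $Y$ by $\phi^{(0,\iota(h))}$. Put $Z^1=X-\Int C$, and $Z^h=-C^h$ for $h\neq1$. Let $\hat C$ be the boundary sum of $B^4$ with all the $C^h$, taken along the chosen orbit. Let $\hat Z$ be the corresponding boundary sum of $-B^4$ with all the $Z^h$. Then $\hat C$ is contractible with boundary $\hat Y$. The union $\hat Z\cup_{\hat Y}\hat C$ is the connected sum of $X$ with doubles of $C$, which is $X$ by Lemma~\ref{double}. This embeds $\hat C$ in $X$.

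Regluing $\hat C$ by $g$ attaches $C^h$ to $Z^{\pi(g)h}$, and the result is the connected sum of these unions. For $h\ne\pi(g)^{-1}$ both pieces are contractible, so their union is a homotopy sphere. Therefore $X(\hat C,g)$ is the connected sum of a homotopy sphere with
$$X\bigl(C,\phi^{(g s_h,\ \iota(h))}\bigr),\qquad h=\pi(g)^{-1}.$$
A homotopy sphere summand does not change the Seiberg--Witten invariants \cite{KMT}; when $b^+=1$ this holds in each chamber. So the diffeomorphism type of $X(\hat C,g)$ determines the pair $(gs_h,\iota(h))$. This pair determines $h$ and then $g$. The embedding is $G$-effective.\qed

\end{document}
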